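\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\Qpb}{\overline{\QQ}_p}
\newcommand{\GG}{\mathrm{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gpl}{G_F^{\mathrm{plec}}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\oInd}{{\otimes}\text{-}\mathrm{Ind}_F^{\QQ}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
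\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Partial Frobenii and completed cohomology]{Partial Frobenii and the completed cohomology of Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang and Pan showed that, at a strongly irreducible Galois representation satisfying a condition at $p$, the completed cohomology of a Hilbert modular variety vanishes below middle degree, and its locally analytic vectors in middle degree form a multiple of the tensor induction. We give a short proof based on partial Frobenii at split primes. It needs neither the condition at $p$ nor locally analytic vectors.
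\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a totally real field $F$ of degree $d$, and put $\GG=\mathrm{Res}_{F/\QQ}\GL_2$. Fix also an open compact subgroup $K^p\subseteq \GG(\mA_f^p)$ and a finite set $S$ of finite places of $F$, containing those above $p$, such that $K^p$ contains $\GL_2(\mO_{F_v})$ for $v\notin S$. For $m\geq 2$, let $X_m$ be the Hilbert modular variety over $\QQ$ of level $K^pK_m$, where $K_m=1+p^mM_2(\mO_F\otimes\ZZ_p)$. Emerton's completed cohomology \cite{Eme06} is
\[
\tH^j=\varprojlim_n\varinjlim_m H^j_{\text{\'et}}(X_{m,\Qb},\ZZ/p^n).
\]
It has commuting actions of $G_\QQ$, of $\GG(\QQ_p)$ and of the Hecke algebra $\TT^S=\ZZ_p[T_v,S_v^{\pm1}:v\notin S]$. We write $\tH^{j,\la}\subseteq\tH^j[1/p]$ for the locally analytic vectors.

A representation $\rho:G_F\to\GL_2(\Qpb)$ unramified outside $S$ defines a character $\lambda_\rho:\TT^S\to\Qpb$ by the rule that a geometric Frobenius at $v\notin S$ has trace $\lambda_\rho(T_v)$ and determinant $\Nm(v)\lambda_\rho(S_v)$. When $\rho$ comes from a cohomological cusp form, Brylinski and Labesse \cite{BL84} showed that its contribution to the cohomology at finite level is, up to semisimplification, a multiple of the tensor induction $\oInd\rho$. The following theorem is the analogue for completed cohomology. Call $\rho$ \emph{strongly irreducible} if it is irreducible on every open subgroup of $G_F$.

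\begin{thm}\label{thm-main}
Let $\rho:G_F\to\GL_2(\Qpb)$ be irreducible and unramified outside $S$.
\begin{enumerate}
\item If $\rho$ is strongly irreducible, there are representations $\Pi(\rho)$ and $\Pi^{\la}(\rho)$ of $\GG(\QQ_p)$ and natural $G_\QQ\times\GG(\QQ_p)$-equivariant isomorphisms
\begin{align*}
(\tH^d\otimes_{\ZZ_p}\Qpb)[\lambda_\rho]&\cong(\oInd\rho)\otimes_{\Qpb}\Pi(\rho),\\
(\tH^{d,\la}\otimes_{\QQ_p}\Qpb)[\lambda_\rho]&\cong(\oInd\rho)\otimes_{\Qpb}\Pi^{\la}(\rho).
\end{align*}
\item Some $t\in\TT^S$ with $\lambda_\rho(t)\neq0$ annihilates $\tH^j$ for all $j<d$. Hence $(\tH^j)_{\ker\lambda_\rho}=0$ and $(\tH^j\otimes_{\ZZ_p}\Qpb)[\lambda_\rho]=0$ for $j<d$.
\end{enumerate}
\end{thm}

\begin{rmk}
This contains the main theorem of Jiang and Pan \cite[Theorems 1.1 and 4.2]{JP26}. They prove the second isomorphism and the vanishing for strongly irreducible $\rho$, under the further assumption that $\rho$ has distinct Hodge--Tate--Sen weights at some embedding or, more generally, that the Lie algebra of some inertia group above $p$ does not act by scalars.
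\end{rmk}

Part (1) reflects the conjecture of Nekov\'a\v r and Scholl \cite{NS16} that the action of $G_\QQ$ extends to the plectic Galois group $\Gpl=\mathrm{Aut}_F(F\otimes_\QQ\Qb)$. As in \cite[Theorem 1.5]{JP26}, we obtain such an extension after localization. Let $\TT$ be the completed Hecke algebra, defined in \S\ref{subsec-main}.

\begin{thm}\label{thm-plec}
Suppose that $\rho$ is strongly irreducible and that $\lambda_\rho$ extends to a continuous character of $\TT$, with kernel $\p$. Then the actions of $G_\QQ$ on $(\tH^d)_\p$ and $(\tH^{d,\la})_\p$ extend canonically to actions of $\Gpl$ which commute with $\TT$ and $\GG(\QQ_p)$.
\end{thm}

We keep the general plan of \cite{JP26}. One constructs $d$ commuting operators geometrically, and then recognizes them on a dense family of classical eigenspaces, where they are determined by the Galois action. Jiang and Pan use the partial Sen operators. These come from geometric Sen theory and are defined only on locally analytic vectors and over $\CC_p$; descending them requires a theorem of Sen in families over pseudodeformation rings. The density and vanishing statements in \cite{JP26} rest on \cite{LP26, Pan26}, and the vanishing is deduced last, through the Poincar\'e duality spectral sequence.

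We use instead the partial Frobenii $\Phi_v$ at the places $v$ above a split prime $\ell\neq p$. They act on cohomology with torsion coefficients at every finite level, so no descent is needed. The proof has three steps.

The first step is the vanishing. Below degree $d$, cohomology injects into that of the non-ordinary locus modulo $\ell$. On the part of this locus which is supersingular at $v$ we have $\Phi_v^2=S_v$. Together with the Eichler--Shimura relation, this shows that
\begin{equation}\label{eq-t}
t_\ell=\prod_{v\mid\ell}\bigl(T_v^2-(\ell+1)^2S_v\bigr)
\end{equation}
kills the cohomology below degree $d$, for all levels at $p$ and all coefficients. Chebotarev's theorem then gives Theorem \ref{thm-main}(2). In the second step we use $t_\ell$ to lift torsion classes to classical cohomology of one fixed weight, which is all the density we need. In the third step we show that limits of partial Frobenii realize an open subgroup of $\Gpl$ on the classical eigenspaces, and we pass from these to $\rho$ by Cramer's rule.

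Several of the ingredients are well known. The partial Frobenii and their Eichler--Shimura relations are the basis of Nekov\'a\v r's semisimplicity theorem \cite{Nek18}; see \cite{DvHKZ26} for Shimura varieties of abelian type. The factors of $t_\ell$ are the operators of Ribet's level raising theorem \cite{Rib90}. Artin vanishing on Newton strata was used by Boyer \cite{Boy19} and, for Hilbert modular varieties, by Caraiani and Tamiozzo \cite{CT23}, who treat the non-ordinary strata by means of Igusa varieties and the Hodge--Tate period map. Their theorem and its generalizations \cite{YZ25} require genericity modulo $p$, which is not assumed in Theorem \ref{thm-main}. A Hecke operator acting nilpotently below middle degree also appears in \cite[\S2]{AHTW26}, in the study of Galois representations over CM fields. Our second step is a form of the independence of the weight in \cite{Eme06}, and the use of Cramer's rule is familiar from the theory of pseudocharacters \cite{Rou96}.

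Section \ref{sec-plec} contains four lemmas on Galois representations. Section \ref{sec-frob} recalls the partial Frobenii and proves Theorem \ref{thm-main}(2), and Section \ref{sec-cc} proves the remaining statements. Beyond general facts about \'etale and completed cohomology, we quote only the standard integral models and compactifications of $X_m$ and the classical Theorem \ref{thm-classical}. No result of \cite{JP26, LP26, Pan26} enters the proofs of Theorems \ref{thm-main} and \ref{thm-plec}. We do not discuss the relation between the plectic action and the partial Sen operators, which \cite{JP26} also establishes.

Notation: we fix embeddings $F\subseteq\Qb$ and $\iota:\Qb\to\Qpb$. All Galois representations are continuous, and Frobenius elements are geometric. We write $\chi$ for the $p$-adic cyclotomic character and $\Ad$ for the action of $\GL_2$ on matrices of trace zero.

\section{Plectic Galois group}\label{sec-plec}

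In this section $\rho$ denotes a semisimple representation $G_F\to\GL_2(\Qpb)$ unramified outside $S$.

\subsection{Plectic induction}\label{subsec-ind}
Choose representatives $\sigma_1,\dots,\sigma_d$ of $G_\QQ/G_F$. They identify $\Gpl$ with the wreath product $G_F^d\rtimes\mathfrak S_d$. This group acts on $V_\rho:=\rho^{\otimes d}$, with $\mathfrak S_d$ permuting the factors, and the restriction of $V_\rho$ to $G_\QQ\subseteq\Gpl$ is $\oInd\rho$. For $\gamma\in\Gpl$, multiplying the components of $\gamma$ along each cycle of its permutation gives elements $h_1,\dots,h_r\in G_F$ such that
\begin{equation}\label{eq-trace}
\tr(\gamma\mid V_\rho)=\tr\rho(h_1)\cdots\tr\rho(h_r)\quad\text{for every }\rho.
\end{equation}

Let $\Gamma\subseteq G_F$ be the absolute Galois group of the Galois closure of $F$. For $g\in\Gamma$ put $\rho_i(g)=\rho(\sigma_i^{-1}g\sigma_i)$, and let $g^{(i)}\in G_F^d$ have component $\sigma_i^{-1}g\sigma_i$ at $i$ and $1$ elsewhere. Then $g=g^{(1)}\cdots g^{(d)}$ in $\Gpl$, and $g^{(i)}$ acts on the $i$-th factor of $V_\rho$ by $\rho_i(g)$.

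\begin{dfn}
An odd prime $\ell$ is \emph{good} if it splits completely in $F$ and lies below no place of $S$. A \emph{good Frobenius} is a Frobenius element $g\in G_\QQ$ at a place $w$ of $\Qb$ above a good prime $\ell$.
\end{dfn}

The good Frobenii form a dense subset of $\Gamma$, by Chebotarev's theorem. For such a $g$, the places $v_i=(\sigma_i^{-1}w)|_F$ are the $d$ places of $F$ above $\ell$, and
\begin{equation}\label{eq-frob}
\tr\rho_i(g)=\lambda_\rho(T_{v_i}),\qquad\det\rho_i(g)=\ell\,\lambda_\rho(S_{v_i}).
\end{equation}

\begin{lem}\label{lem-generic}
If $\rho$ is irreducible, then $\lambda_\rho(t_\ell)\neq0$ for some good prime $\ell$.
\end{lem}

\begin{proof}
Consider the functions $f_i=\tr\Ad\rho_i-1-\chi-\chi^{-1}$ on $\Gamma$. For a good Frobenius $g$ above $\ell$, \eqref{eq-frob} gives $\lambda_\rho(t_\ell)=\prod_i f_i(g)\det\rho_i(g)$. So if the lemma fails, $\prod_if_i$ vanishes on $\Gamma$, hence on the Zariski closure of the image of $(\rho_1,\dots,\rho_d,\chi)$. The identity component of this closure is irreducible, so one $f_i$ vanishes on it. It follows that $\tr\Ad\rho=1+\chi+\chi^{-1}$ on some open normal subgroup $\Gamma'$ of $G_F$.

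As $\Ad\rho|_{\Gamma'}$ is semisimple, it is the sum of the distinct characters $1,\chi,\chi^{-1}$. Let the matrix $u$ span the $\chi$-eigenspace. This line is $G_F$-stable. Since $\det u=\chi(g)^2\det u$ for all $g\in\Gamma'$, we have $\det u=0$. Thus $\ker u$ is a $G_F$-stable line in $\rho$, a contradiction.
\end{proof}

The Zariski closure of the projective image of $\rho$ is a reductive subgroup of $\PGL_2$. It is therefore finite, or contained in the normalizer of a maximal torus, or equal to $\PGL_2$. The last case occurs exactly when $\rho$ is strongly irreducible.

\begin{lem}\label{lem-CM}
Let $\rho$ be strongly irreducible. There is $h\in G_F$ such that $\tr\rho(h)\neq2$, while $\tr\rho'(h)=2$ for every semisimple two-dimensional $\rho'$ which has infinite projective image and is not strongly irreducible.
\end{lem}

\begin{proof}
The regular function $\tr(a^2b^2a^{-2}b^{-2})$ on $\PGL_2\times\PGL_2$ is not constant. So there are $a,b\in G_F$ such that $h=a^2b^2a^{-2}b^{-2}$ has $\tr\rho(h)\neq2$. For $\rho'$ as in the statement, $\rho'(a^2)$ and $\rho'(b^2)$ lie in a common torus, whence $\rho'(h)=1$.
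\end{proof}

\subsection{Regular elements}
We say that $g\in\Gamma$ is \emph{$\rho$-regular} if it has $2^d$ distinct eigenvalues on $V_\rho$. The next lemma is the usual Goursat argument, as in \cite{Nek18} and \cite[\S3.1]{JP26}. The one after it is the multiplicative form of an observation in \cite[\S3.2]{JP26}.

\begin{lem}\label{lem-goursat}
Let $\rho$ be strongly irreducible and Hodge--Tate, with weights $a_\tau\geq b_\tau$ at $\tau:F\to\Qpb$. Assume that the differences $a_\tau-b_\tau$ are pairwise distinct. Then $V_\rho$ is irreducible under $\Gamma$, and the $\rho$-regular elements form a dense open subset of $\Gamma$.
\end{lem}

\begin{proof}
Let $H\subseteq\PGL_2^d$ be the Zariski closure of the image of $(\rho_1,\dots,\rho_d)$. It surjects onto each factor. The factors are simple and non-abelian, so if $H\neq\PGL_2^d$, Goursat's lemma shows that the image of $H$ in some pair of factors $i\neq j$ is the graph of an automorphism of the algebraic group $\PGL_2$. This automorphism is inner, so $\Ad\rho_i\cong\Ad\rho_j$. But the Hodge--Tate weights of $\Ad\rho_i$ at $\iota$ are $0,\pm(a_\tau-b_\tau)$ for $\tau=\iota\sigma_i|_F$, and they determine $i$. Hence $H=\PGL_2^d$, and $V_\rho$ is irreducible under $\Gamma$. Since $H$ is connected, every coset of an open subgroup of $\Gamma$ is Zariski dense in $H$. Regularity is a non-empty Zariski open condition on $H$, which gives the last claim.
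\end{proof}

\begin{lem}\label{lem-unique}
Let $g\in\Gamma$ be $\rho$-regular and let $V$ be a finite direct sum of copies of $V_\rho$. Let $\Phi_1,\dots,\Phi_d$ be commuting endomorphisms of $V$ with product $g$, such that $\Phi_i$ is killed by the characteristic polynomial of $\rho_i(g)$. Then $\Phi_i=g^{(i)}$ on $V$ for all $i$.
\end{lem}

\begin{proof}
By regularity each $\rho_i(g)$ has two distinct eigenvalues, so the $\Phi_i$ are simultaneously diagonalizable. If $\alpha_i$ is an eigenvalue of $\rho_i(g)$ for each $i$, then $g$ acts by $\alpha_1\cdots\alpha_d$ on the joint eigenspace for $(\alpha_1,\dots,\alpha_d)$. These $2^d$ products are distinct, so the joint eigenspace is the whole $\alpha_1\cdots\alpha_d$-eigenspace of $g$. Thus the hypotheses determine the $\Phi_i$, and the $g^{(i)}$ satisfy them.
\end{proof}

\section{Partial Frobenii}\label{sec-frob}

In this section we work at finite level and fix a good prime $\ell$. By a \emph{coefficient module} of level $m$ we mean a finite abelian $p$-group $M$ with a continuous action of $K_m$ in which the scalar matrices act trivially. The tower $(X_{m'})_{m'\geq m}$ turns $M$ into a local system on $X_m$. We write $H^j(X_m,M)$ and $H^j_c(X_m,M)$ for its \'etale cohomology over $\Qb$.

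\subsection{Reduction at a good prime}
As in \cite{JP26}, the canonical model is normalized by putting level structures on $H^1$. We use the following standard facts.

\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item\label{G1} \emph{Moduli} (\cite{Rap78}, \cite[\S2]{DS23}, \cite[\S2.2]{Dia23}). Consider triples $(A,\xi,\eta)$ over $\ZZ_{(\ell)}$-schemes, up to prime-to-$\ell$ isogeny. Here $A$ is a Hilbert--Blumenthal abelian scheme, $\xi$ is an $\mO_F$-linear prime-to-$\ell$ quasi-polarization, and $\eta$ is a level structure of type $K^pK_m$ on $H^1(A,\mA_f^\ell)$. The quotient of their moduli space by the totally positive units of $\mO_F\otimes\ZZ_{(\ell)}$, which scale $\xi$, is a smooth quasi-projective model $\mX_m$ of $X_m$. The transition maps are finite \'etale, and $\GG(\mA_f^\ell)$ acts through $\eta$ as the level varies. We write $Y_m$ for the fiber of $\mX_m$ over $\overline{\FF}_\ell$.

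\item\label{G2} \emph{The correspondence at $v\mid\ell$} (\cite{Pap95}, \cite[Appendix]{Nek18}). Choose a totally positive generator $\varpi_v$ of $v$ in $\mO_F\otimes\ZZ_{(\ell)}$. If $C\subseteq A[v]$ is a finite flat subgroup of order $\ell^e$, with $e=1$ or $2$, we equip $A/C$ with the polarization and the level structure that pull back to $\varpi_v^e\xi$ and $\eta$. Then $S_v=s_v^*$ for the automorphism $s_v:A\mapsto A/A[v]$. Also $T_v=\pi_{1*}\pi_2^*$, where $\pi_1(A,C)=A$ and $\pi_2(A,C)=A/C$ on the space $\mX_m(v)$ of pairs with $e=1$. The $\ell$-divisible group $A[v^\infty]$ has dimension $1$ and height $2$, and the local structure is that of the modular curve \cite[Chapter 13]{KM85}. That is, $\pi_1$ is finite flat of degree $\ell+1$, and the special fiber of $\mX_m(v)$ is the reduced union of two copies of $Y_m$, on which $C$ is the kernel of Frobenius, respectively Verschiebung, in $A[v]$.

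\item\label{G3} \emph{Compactifications} (\cite{Rap78, Cha90}). The non-ordinary locus $Z\subseteq Y_m$ is closed in the minimal compactification $Y_m^*$, and $Y_m^*\setminus Z$ is affine. Indeed, the Hodge bundle is ample and the Hasse invariant does not vanish at the cusps. Moreover, a place $w$ of $\Qb$ above $\ell$ gives specialization isomorphisms $H^j(X_m,M)\cong H^j(Y_m,M)$. This follows from \cite[XIII, \S2.1]{SGA7} and the Hochschild--Serre spectral sequence, because $M$ is constant on a finite \'etale Galois cover of $\mX_m$ that has a smooth compactification with relative normal crossings boundary.
\end{enumerate}

Specialization is compatible with pullbacks and with traces along finite flat maps \cite[XVII, 6.2.3]{SGA4}. So all operators in $\TT^S$, including those at $v\mid\ell$, can be computed on $Y_m$.

\subsection{The Eichler--Shimura relation}
For $v\mid\ell$, the \emph{partial Frobenius} $\varphi_v:Y_m\to Y_m$ sends $A$ to $A/C_v$, where $C_v$ is the kernel of Frobenius in $A[v]$. These maps commute with each other, with the $s_{v'}$ for $v'\mid\ell$, and with the action of $\GG(\mA_f^\ell)$ on the tower. In particular $\varphi_v^*M=M$ canonically. Given $w$, we obtain operators $\Phi_v=\varphi_v^*$ on all the groups $H^j(X_m,M)$. They are compatible with maps of coefficient modules, with change of level, and with the action of $\GG(\QQ_p)$ on $\varinjlim_mH^j(X_m,\ZZ/p^n)$.

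The following relations are those of \cite{Nek18}. We recall the proof in our normalization.

\begin{prop}\label{prop-ES}
The operators $\Phi_v$ for $v\mid\ell$ commute with each other and with $\TT^S$. Their product is the action of any Frobenius element at $w$, and
\begin{equation}\label{eq-ES}
\Phi_v^2-T_v\Phi_v+\ell S_v=0.
\end{equation}
\end{prop}

\begin{proof}
The composite of the $\varphi_v$ divides $A$ by the whole kernel of Frobenius. It sends $(A,\xi,\eta)$ to $(A^{(\ell)},\xi^{(\ell)},\eta^{(\ell)})$, up to scaling the polarization by the totally positive unit $\ell^{-1}\prod_v\varpi_v$. So it is the Frobenius endomorphism of the tower, which acts on cohomology as the geometric Frobenius. In particular each $\Phi_v$ is invertible.

Parametrize the two copies of $Y_m$ in \ref{G2} by $A\mapsto(A,C_v)$ and $A\mapsto(A/C_v,A[v]/C_v)$. Then $(\pi_1,\pi_2)$ becomes $(\mathrm{id},\varphi_v)$ on the first and $(\varphi_v,s_v)$ on the second. Hence $\varphi_v$ is finite flat of degree $\ell$, and $T_v=\varphi_v^*+\varphi_{v*}s_v^*$. Since $\varphi_{v*}\varphi_v^*=\ell$, this says $T_v=\Phi_v+\ell S_v\Phi_v^{-1}$. That proves \eqref{eq-ES}, and it shows that $T_v$ commutes with every $\Phi_{v'}$. The other commutation relations were noted above.
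\end{proof}

\subsection{A vanishing result}

\begin{thm}\label{thm-van}
For all $m\geq2$ and all coefficient modules $M$ of level $m$, the operator $t_\ell$ of \eqref{eq-t} annihilates $H^j(X_m,M)$ for $j<d$ and $H^j_c(X_m,M)$ for $j>d$.
\end{thm}

\begin{proof}
Write $Y=Y_m$. Let $u:Y\to Y^*$ be the open immersion and let $M^\vee$ be the Pontryagin dual of $M$. We first prove a weak Lefschetz theorem for $Z$. By \ref{G3} there is an exact sequence
\[
H^i_Z(Y,M^\vee)\longrightarrow H^i_c(Y,M^\vee)=H^i(Y^*,u_!M^\vee)\longrightarrow H^i(Y^*\setminus Z,u_!M^\vee).
\]
The last group is zero for $i>d$ by Artin's vanishing theorem \cite[XIV, 3.2]{SGA4}, so the first map is then surjective. By Poincar\'e duality on the smooth variety $Y$, the restriction map
\begin{equation}\label{eq-lefschetz}
H^j(Y,M)\longrightarrow H^j(Z,M)
\end{equation}
is injective for $j<d$.

Let $v_1,\dots,v_d$ be the places above $\ell$. Stratify $Z$ by the reduced locally closed subschemes $Z_i$ on which $A[v_i^\infty]$ is supersingular and $A[v_1^\infty],\dots,A[v_{i-1}^\infty]$ are ordinary. These conditions are invariant under isogeny, so all the $\varphi_v$ and $s_v$ restrict to finite endomorphisms of each $Z_i$. A one-dimensional formal group of height $2$ over $\overline{\FF}_\ell$ has only one subgroup of order $\ell^2$. Hence on $Z_i$ the kernel of the square of Frobenius in $A[v_i^\infty]$ is $A[v_i]$, which means that $\varphi_{v_i}^2=s_{v_i}$ on $Z_i$. This holds at every level of the tower, so $\Phi_{v_i}^2-S_{v_i}$ is zero on $H^j_c(Z_i,M)$.

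As $Z$ is proper, $H^j(Z,M)$ has a filtration, stable under these operators, whose $i$-th graded piece is a subquotient of $H^j_c(Z_i,M)$. So it is killed by $\prod_v(\Phi_v^2-S_v)$, and by \eqref{eq-lefschetz} so is $H^j(Y,M)$ for $j<d$. On the other hand, \eqref{eq-ES} gives
\begin{align*}
\Phi_v^2\bigl(T_v^2-(\ell+1)^2S_v\bigr)&=(\Phi_v^2+\ell S_v)^2-(\ell+1)^2S_v\Phi_v^2\\
&=(\Phi_v^2-S_v)(\Phi_v^2-\ell^2S_v).
\end{align*}
Take the product over $v$. Since the $\Phi_v$ are invertible, $t_\ell$ kills $H^j(Y,M)$ for $j<d$.

Under Poincar\'e duality on $X_m$, the transposes of $T_v$ and $S_v$ are $T_vS_v^{-1}$ and $S_v^{-1}$. So the transpose of $t_\ell$ is $t_\ell\prod_vS_v^{-2}$, and the claim for $H^j_c(X_m,M)$ follows from the claim for $H^{2d-j}(X_m,M^\vee)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(2)]
Take $t=t_\ell$ with $\ell$ as in Lemma \ref{lem-generic}, apply Theorem \ref{thm-van} to $M=\ZZ/p^n$, and pass to the limit.
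\end{proof}

\begin{rmk}
Suppose that the Hecke action factors through a complete semi-local Noetherian $\ZZ_p$-algebra $R$, with finite residue fields, which carries a continuous two-dimensional determinant of $G_F$ matching the Hecke operators. This is the setting of \cite[\S4.1]{JP26}. The ring $R[1/p]$ is Jacobson and its maximal ideals have finite codimension over $\QQ_p$. By Lemma \ref{lem-generic}, a maximal ideal containing all the $t_\ell$ corresponds to a reducible representation. Hence a power of the ideal of the reducible locus annihilates $\tH^j[1/p]$ for $j<d$. This implies \cite[Theorem 4.7]{JP26}, and it is the refinement considered in a remark in \cite[\S4.5]{JP26}.
\end{rmk}

\section{Completed cohomology in middle degree}\label{sec-cc}

\subsection{Main result}\label{subsec-main}
Consider the product of the finite rings $\End H^j(X_m,M)$ over all $j$, all $m$ and all isomorphism classes of coefficient modules. There are countably many factors, so this ring is compact and metrizable.

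\begin{dfn}
Let $\TT$ be the closure of the image of $\TT^S$ in this product. Let $\mC$ be the closed subring generated by $\TT$, by $G_\QQ$, and by the operators $\Phi_v$ for all good primes $\ell$ and all places $w$ above $\ell$.
\end{dfn}

By Proposition \ref{prop-ES}, $\TT$ is central in $\mC$. Compatibility with maps of coefficients, with change of level and with $\GG(\QQ_p)$ is a closed condition, so it holds for every element of $\mC$. Thus $\mC$ acts on $\tH^d$, with continuous orbit maps, and commutes with $\GG(\QQ_p)$. Its elements are bounded operators on $\tH^d[1/p]$, so they preserve $\tH^{d,\la}$. Let $\mC_H$ be the image of $\mC$ in $\End(\tH^d)$. The image of $\TT$ there is the closure of the image of $\TT^S$ for pointwise convergence, so it agrees with the image of the Hecke algebra used in \cite{JP26}.

\begin{thm}\label{thm-precise}
Let $\rho$ be strongly irreducible, and suppose that $\lambda_\rho$ extends to a continuous character $\lambda:\TT\to\Qpb$, with kernel $\p$. Then the map $G_\QQ\to\mC_H^\times$ extends canonically to a homomorphism $\Gpl\to(\mC_H)_\p^\times$. The induced map
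\[
\Qpb[\Gpl]\longrightarrow\mC_H\otimes_{\TT,\lambda}\Qpb
\]
factors through the quotient $\End(V_\rho)$ of $\Qpb[\Gpl]$.
\end{thm}

This immediately gives Theorem \ref{thm-plec}. To deduce Theorem \ref{thm-main}(1), let $H$ be either of the two eigenspaces. We may assume $H\neq0$. By continuity, $\TT$ acts on $H$ through a continuous extension $\lambda$ of $\lambda_\rho$, so $H$ is a module over $\mC_H\otimes_{\TT,\lambda}\Qpb$. Theorem \ref{thm-precise} makes it a module over the matrix algebra $\End(V_\rho)$. Hence the evaluation map
\[
V_\rho\otimes_{\Qpb}\Hom_{\Gpl}(V_\rho,H)\longrightarrow H
\]
is an isomorphism. It is equivariant for $G_\QQ$ acting on the first factor and $\GG(\QQ_p)$ acting on the second, as required.

We prove Theorem \ref{thm-precise} in \S\ref{subsec-proof}. The following lemma will take the place of a Galois determinant over $\TT$. Call a continuous character $y:\TT\to\Qpb$ \emph{Galois} if its restriction to $\TT^S$ is $\lambda_{\rho_y}$ for a semisimple $\rho_y$, and then write $V_y=V_{\rho_y}$.

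\begin{lem}\label{lem-trace}
For $h\in G_F$ and $\gamma\in\Gpl$ there are elements $\theta(h),\Theta(\gamma)\in\TT$ such that $y(\theta(h))=\tr\rho_y(h)$ and $y(\Theta(\gamma))=\tr(\gamma\mid V_y)$ for every Galois character $y$.
\end{lem}

\begin{proof}
Write $h$ as a limit of Frobenius elements at places $v_n\notin S$, and let $\theta(h)$ be a limit point of the $T_{v_n}$ in the compact ring $\TT$. Then define $\Theta(\gamma)$ as a product according to \eqref{eq-trace}.
\end{proof}

\subsection{A density result}
Let $\mO$ be the ring of integers of the field generated over $\QQ_p$ by the images of all $\tau:F\to\Qpb$. By a \emph{weight} we mean a tuple $k=(k_\tau)_\tau$ of pairwise distinct positive even integers. The group $K_m$ acts on
\[
L_k=\bigotimes_\tau\bigl(\Sym^{k_\tau}\mO^2\otimes{\det}^{-k_\tau/2}\bigr),
\]
through $\tau$ on the factor indexed by $\tau$, and the scalar matrices act trivially. So $\mC$ acts continuously and $\mO$-linearly on the finitely generated module $H^d(X_m,L_k)=\varprojlim_nH^d(X_m,L_k/p^n)$. Put $H_{m,k}=H^d(X_m,L_k)\otimes_\mO\Qpb$, and let $H^!_{m,k}\subseteq H_{m,k}$ be the span of the image of $H^d_c(X_m,L_k)$. We quote the classical description of this space.

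\begin{thm}\label{thm-classical}
The space $H^!_{m,k}$ is a direct sum of Hecke eigenspaces $H_{m,k}[x]$. Each character $x$ that occurs is Galois, and $\rho_x$ is Hodge--Tate, with two weights at $\tau$ that differ by $k_\tau+1$. The $G_\QQ$-module $H_{m,k}[x]$ is a direct sum of representations whose semisimplification is $(V_x|_{G_\QQ})^{\mathrm{ss}}$.
\end{thm}

\begin{proof}
By \cite{Har87}, $H^!_{m,k}$ is the cuspidal cohomology and agrees with the intersection cohomology. It is all of $H_{m,k}$ if $d>1$, since $k$ is not parallel, and for $d=1$ the quotient has only Eisenstein eigensystems. The Galois action is computed in \cite{BL84}; see \cite[\S\S5.9--5.11]{Nek18}, where the opposite normalization of the canonical model is used. For the Hodge--Tate weights see \cite{BR93, Ski09}.
\end{proof}

Let $W$ be the direct sum, over all $m$ and $k$, of those summands $H_{m,k}[x]$ of $H^!_{m,k}$ for which $\rho_x$ is strongly irreducible. There are countably many summands, and $\mC$ preserves each of them. By Lemma \ref{lem-goursat}, $V_x$ is irreducible under $G_\QQ$ for such $x$, so
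\[
H_{m,k}[x]=V_x\otimes\Hom_{G_\QQ}(V_x,H_{m,k}[x]).
\]
We let $\Gpl$ act on $W$ through the factors $V_x$. This extends the action of $G_\QQ$.

\begin{prop}\label{prop-density}
In the situation of Theorem \ref{thm-precise}, there is $z\in\TT\setminus\p$ such that, whenever $c\in\mC$ annihilates $W$, the product $zc$ annihilates $\tH^d$.
\end{prop}

We need a well-known property of the boundary.

\begin{lem}\label{lem-boundary}
The map $\varinjlim_mH^d_c(X_m,\ZZ/p^n)\to\varinjlim_mH^d(X_m,\ZZ/p^n)$ is surjective.
\end{lem}

\begin{proof}
It suffices to show that $\varinjlim_mH^d(\partial_m,\ZZ/p^n)=0$, where $\partial_m$ is the Borel--Serre boundary of $X_m(\CC)$. Each component of $\partial_m$ fibers over a torus of dimension $d-1$ with fiber $(F\otimes\RR)/N$, where $N\subseteq F$ is the lattice of translations at the cusp. The transition maps $\partial_{m'}\to\partial_m$ respect these fibrations. For $m'$ large they replace each $N$ by a sublattice of $p^nN$, so they kill the cohomology of the fibers in positive degrees. In the limit, the Leray spectral sequence is therefore concentrated in the terms $E_2^{a,0}$ with $a\leq d-1$.
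\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-density}]
Choose $\ell$ and $h$ as in Lemmas \ref{lem-generic} and \ref{lem-CM}. Put $t=t_\ell$, $s=\theta(h)-2$ and $z=t^2s$, so that $\lambda(z)\neq0$. Fix a weight $k$. Every $\rho_x$ in Theorem \ref{thm-classical} has infinite projective image, because its Hodge--Tate weights are distinct. So $x(s)=0$ unless $\rho_x$ is strongly irreducible, and hence $sc$ annihilates $H^!_{m,k}$ for all $m$.

Let $f\in H^d(X_m,\ZZ/p^n)$. We must show that $zcf=0$ after increasing $m$. By Lemma \ref{lem-boundary} we may assume that $f$ comes from $H^d_c$, and we may also assume $m\geq n$. Then $K_m$ acts trivially on $L_k/p^n$, so $\ZZ/p^n$ is a direct summand of this coefficient module. We may thus regard $f$ as a class in $H^d(X_m,L_k/p^n)$ which is the image of a class $f_c$ with compact support.

By Theorem \ref{thm-van}, $t$ kills the last term of the exact sequence
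\[
H^d_c(X_m,L_k)\longrightarrow H^d_c(X_m,L_k/p^n)\longrightarrow H^{d+1}_c(X_m,L_k).
\]
So $tf_c$ lifts to $H^d_c(X_m,L_k)$. Let $\tilde f\in H^d(X_m,L_k)$ be the image of a lift. As $sc$ kills $H^!_{m,k}$, the class $sc\tilde f$ is torsion. It therefore comes from $H^{d-1}(X_m,L_k/p^r)$ for some $r$, and Theorem \ref{thm-van} gives $tsc\tilde f=0$. Reducing modulo $p^n$, we get $t^2scf=0$.
\end{proof}

\subsection{Limits of partial Frobenii}
Let $\mC_W$ be the image of $\mC$ in $\End_\TT(W)$.

\begin{prop}\label{prop-limit}
Every element of the subgroup $\Gamma^d\subseteq\Gpl$ acts on $W$ by an element of $\mC_W$.
\end{prop}

\begin{proof}
Let $U\subseteq\Gamma$ be the set of elements that are $\rho_x$-regular for every $x$ occurring in $W$. By Lemma \ref{lem-goursat} it is a countable intersection of dense open sets. For any $g\in\Gamma$, Baire's theorem shows that $U$ meets $gU^{-1}$, so $\Gamma=U\cdot U$. It is therefore enough to treat the elements $g^{(i)}$ with $g\in U$.

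Choose good Frobenii $g_n$ converging to $g$. Let $v_{n,1},\dots,v_{n,d}$ be the places attached to $g_n$ in \S\ref{subsec-ind}, and let $\Phi_{n,i}\in\mC$ be the corresponding partial Frobenii. Since $\mC$ is compact and metrizable, we may assume that $\Phi_{n,i}$ converges to some $\Phi_i\in\mC$ for each $i$. By Proposition \ref{prop-ES} and \eqref{eq-frob}, for each $n$ the $\Phi_{n,i}$ commute, have product $g_n$, and satisfy
\[
\Phi_{n,i}^2-\tr\rho_{x,i}(g_n)\,\Phi_{n,i}+\det\rho_{x,i}(g_n)=0
\]
on each summand $H_{m,k}[x]$ of $W$. In the limit the same relations hold for the $\Phi_i$ and $g$. By Lemma \ref{lem-unique}, $\Phi_i=g^{(i)}$ on every summand.
\end{proof}

\subsection{Proof of Theorem \ref{thm-precise}}\label{subsec-proof}
Put $N=4^d$. Since $\rho|_\Gamma$ is irreducible, $V_\rho$ is irreducible under $\Gamma^d$. By Burnside's theorem there are $b_1,\dots,b_N\in\Gamma^d$ whose images form a basis of $\End(V_\rho)$. The trace form on $\End(V_\rho)$ is non-degenerate, so the element
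\[
\Delta=\det\bigl(\Theta(b_ib_j)\bigr)_{1\leq i,j\leq N}\in\TT
\]
does not lie in $\p$. For $\gamma\in\Gpl$, define an element of $\TT[\Gpl]$ by expanding along the first column:
\[
R_\gamma=\det\begin{pmatrix}
\gamma&\Theta(\gamma b_1)&\cdots&\Theta(\gamma b_N)\\
b_1&\Theta(b_1b_1)&\cdots&\Theta(b_1b_N)\\
\vdots&\vdots&&\vdots\\
b_N&\Theta(b_Nb_1)&\cdots&\Theta(b_Nb_N)
\end{pmatrix}
=\Delta\gamma-\sum_{i=1}^Nc_i(\gamma)b_i,
\]
with $c_i(\gamma)\in\TT$. We claim that $R_\gamma$ acts as zero on $V_y$ for every Galois character $y$, where $\TT$ acts through $y$. Indeed, the rows of the matrix become the values of the linear map $e\mapsto(e,\tr(eb_1),\dots,\tr(eb_N))$ at $N+1$ elements of the $N$-dimensional space $\End(V_y)$, so they are linearly dependent. In particular $R_\gamma$ annihilates both $W$ and $V_\rho$.

Let $B$ be the image of $\TT[\Gpl]$ in $\End_\TT(W)$. The $b_i$ act on $W$ by elements of $\mC_W$, by Proposition \ref{prop-limit}. Since $R_\gamma=0$ on $W$, we get $\Delta B\subseteq\mC_W$, and hence $B_\p\subseteq(\mC_W)_\p$. By Proposition \ref{prop-density}, the map $\mC_\p\to(\mC_H)_\p$ factors through $(\mC_W)_\p$. We obtain a homomorphism of $\TT$-algebras
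\[
\TT[\Gpl]\longrightarrow B_\p\subseteq(\mC_W)_\p\longrightarrow(\mC_H)_\p .
\]
It extends the given map on $G_\QQ$, and it does not depend on any of the choices made in proving that it exists. This is the first assertion.

This homomorphism kills every $R_\gamma$. So the induced map $\Qpb[\Gpl]\to\mC_H\otimes_{\TT,\lambda}\Qpb$ kills the span $J$ of the elements
\[
\gamma-\sum_i\frac{\lambda(c_i(\gamma))}{\lambda(\Delta)}\,b_i,\qquad\gamma\in\Gpl .
\]
The subspace $J$ also annihilates $V_\rho$. The quotient $\Qpb[\Gpl]/J$ is spanned by $b_1,\dots,b_N$, and these map to a basis of $\End(V_\rho)$. Hence $J$ is the kernel of $\Qpb[\Gpl]\to\End(V_\rho)$, which proves the second assertion.\qed

\end{document}
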